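\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\def\Aut{{\rm Aut}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\PGSp{{\rm PGSp}}
\def\Spin{{\rm Spin}}
\def\Std{{\rm Std}}
\def\diag{{\rm diag}}
\def\pr{{\rm pr}}
\def\tr{{\rm tr}}
\def\n{{\rm n}}

\title[Invariant forms and the Spin L-function]
{Invariant forms on the minimal representation of $E_7$ and \\
poles of the Spin L-function of $\PGSp_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Savin proved that a pole at $s=1$ of the partial Spin L-function forces a
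cuspidal representation of $\PGSp_6$ to be a weak lift from a form of $G_2$. We give a
shorter proof of this theorem and of the exceptional Siegel-Weil formula behind it.
Both sides of that formula are invariant linear forms on the minimal representation of
$E_7$, and we show that such a form is unique up to a scalar.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the introduction $F$ is a totally real number field with ad\`ele ring $\A$,
and $[H]=H(F)\backslash H(\A)$ for an $F$-group $H$. Consider an irreducible cuspidal
representation $\pi$ of $\PGSp_6(\A)$, with Satake parameters $s_v\in\Spin_7(\C)$ for
$v$ outside a finite set $S$. The 8-dimensional representation of $\Spin_7(\C)$ gives
the Euler product
\[
L^S(s,\pi,\Spin)=\prod_{v\notin S}\det\big(1-\Spin(s_v)q_v^{-s}\big)^{-1}.
\]
The image of the embedding $\iota:G_2(\C)\to\Spin_7(\C)$ fixes a non-zero vector in
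this representation, so a pole at $s=1$ should detect lifts from groups of type
$\mathbf G_2$. Our aim is a simple proof of the following theorem of Gan and Savin
\cite{GS}.

\begin{thm}\label{T:main}
Let $F=\Q$. If $L^S(s,\pi,\Spin)$ has a pole at $s=1$, then $\pi$ is a weak lift of a
cuspidal representation $\pi'$ of $\Aut(\OO)$ for some octonion algebra $\OO$ over $F$.
That is, $\iota$ carries the Satake parameter of $\pi'_v$ to $s_v$ for almost all $v$.

For any tempered cuspidal $\pi$, the following are equivalent:
\begin{itemize}
\item[(a)] the class $s_v$ meets $\iota(G_2(\C))$ for almost all $v$;
\item[(b)] $\pi$ is a weak lift of a cuspidal representation of $\Aut(\OO)$ for some $\OO$.
\end{itemize}
\end{thm}

As in the proof in \cite[\S 8.3]{GS}, the set $S$ is understood to be large enough for
Pollack's identity \eqref{E:pollack} to hold. (Adding $v$ to $S$ changes the order at
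$s=1$ only if $q_v$ is an eigenvalue of $\Spin(s_v)$, which never happens for tempered
$\pi$.) Earlier cases of the theorem are due to Ginzburg and Jiang \cite{GJ}, Gan and
Gurevich \cite{GG}, and Pollack and Shah \cite{PS}. Chenevier and Gan have since studied
the Spin L-function through triality; for the lift from $G_2$ in general they appeal to
\cite{GS}, see \cite[Remark 7.11]{CG}.
\vskip 5pt

The proof takes place in the adjoint group $G$ of type $\mathbf E_7$ attached to $\OO$.
A quaternion subalgebra $D\subset\OO$, with norm one group $D^1$, determines a see-saw
of dual pairs in $G$, in which $G_D$ has type $\mathbf D_6$:
\[
\xymatrix{
\Aut(\OO) \ar@{-}[dr] \ar@{-}[d] & G_D \ar@{-}[d] \\
D^1 \ar@{-}[ur] & \PGSp_6}
\]
Pollack \cite{P} represents the Spin L-function by means of the Siegel Eisenstein series
of $G_D$. Write $\mathcal E_D$ for the space of its residues at $s=1$. Let $\Pi$ be the
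minimal representation of $G(\A)$, and let $\Theta_{\OO}(1)$ be the space of functions
on $[G_D]$ obtained by (regularized) integration of $\Pi$ over $[D^1]$. Nearly all the
work in \cite{GS} goes into the following Siegel-Weil formula.

\begin{thm}\label{T:sw}
For every quaternion algebra $D$ over $F$,
\[
\mathcal E_D=\bigoplus_{D\to\OO}\Theta_{\OO}(1),
\]
with one irreducible summand for each isomorphism class of embeddings of $D$ in an
octonion algebra over $F$.
\end{thm}

Gan and Savin determine the local theta lift of the trivial representation in two
$p$-adic and three real cases. This identifies $\Theta_\OO(1)$ as an abstract
representation, and they conclude with the automorphic multiplicity one theorem of
\cite{KS}. We replace these steps by one statement about $\Pi$.

\begin{thm}\label{T:unique}
Up to a scalar, there is at most one continuous linear form on $\Pi$ which is invariant
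under $D^1(\A)\times G_D(F)$.
\end{thm}

The argument then runs as follows.
\begin{itemize}
\item[(1)] An invariant form is determined by one Fourier coefficient of rank two. At
every place, real or $p$-adic, this coefficient is an invariant distribution on $D^1$.
So Theorem \ref{T:unique} comes down to the uniqueness of Haar measure.
\item[(2)] The theta integral is a non-zero invariant form.
\item[(3)] Restricting sections of a degenerate principal series from $G$ to $G_D$
maps $\Pi$ to $\mathcal E_D$. This gives a second invariant form, which must be a
multiple of the first.
\end{itemize}
No real theta lift is computed. We also need no automorphic multiplicity one theorem,
no formula for spherical vectors and no matching of infinitesimal characters.
\vskip 5pt

Proving a Siegel-Weil formula by a uniqueness theorem is the classical method of Weil
\cite{W}, Rallis \cite{R} and Kudla and Rallis \cite{KR}, and our way of discarding
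small Fourier coefficients follows Howe \cite{H}. Four devices are taken from \cite{GS}
and reproved in the form we need: the calculation in Lemma \ref{L:fibre}, the
restriction map of Lemma \ref{L:restrict}, the use of the Heisenberg parabolic in Lemma
\ref{L:aux}, and the regularization, which goes back to \cite{KR} and \cite{G}. No
result of \cite{GS} is assumed. The results we quote are stated in Section \ref{S:min}
and Subsections \ref{SS:theta}, \ref{SS:sw} and \ref{SS:lift}. They are inputs to
\cite{GS} as well, except for \cite{CFK} and \cite{JS}, which justify a non-vanishing
statement used there without a reference.

\section{Groups}

In this section $F$ is any field of characteristic $0$.

\subsection{Octonion and Albert algebras}
An octonion algebra containing $D$ is a Cayley-Dickson double $\OO=D\oplus D^\perp$.
Here $D^\perp$ is a copy of $D$ on which the norm $\n$ of $\OO$ is $-\lambda$ times that
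of $D$, and $D^\perp\cdot D^\perp\subset D$. The class of $\lambda$ in
$F^\times/\n(D^\times)$ classifies the embedding $D\to\OO$. An element $h\in D^1$ acts
on $\OO$ by fixing $D$ and sending $b\in D^\perp$ to $b\bar h$. Thus $D^1$ permutes the
elements of $D^\perp$ of a given non-zero norm simply transitively.

Let $J\supset J_D$ be the Jordan algebras of hermitian $3\times3$ matrices over $\OO$
and $D$. The cone $\Omega\subset J$ of rank one elements consists of the non-zero
matrices
\begin{equation}\label{E:rank1}
\begin{pmatrix}\alpha&x&\bar u\\ \bar x&\beta&y\\ u&\bar y&\gamma\end{pmatrix}
\quad\text{with}\quad
\begin{array}{lll}
\n(x)=\alpha\beta,&\n(y)=\beta\gamma,&\n(u)=\gamma\alpha,\\[2pt]
\gamma\bar x=yu,&\alpha\bar y=ux,&\beta\bar u=xy.
\end{array}
\end{equation}

\subsection{Dual pairs}
The group $G$ has a parabolic subgroup $P=MN$ in which $N\cong J$ and $M$ is the group
of similitudes of the determinant. The group $M$ contains $\Aut(\OO)$ and is transitive
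on $\Omega$. The centralizers in $G$ of $D^1\subset\Aut(\OO)$ are $G_D\supset\PGSp_6$.
The intersection $P\cap G_D$ is a parabolic subgroup $P_D=M_DN_D$ with $N_D\cong J_D$,
and the triple $(G_D,P_D,\PGSp_6)$ does not depend on $\lambda$. The Levi factor $M_D$
contains the scalars and $\SL_3(D)$, which acts on $J_D$ by $X\mapsto gXg^*$.

We identify $J$ and $J_D$ with their duals by the trace form. Since $M$, $M_D$ and $D^1$
are closed under adjoints, this does not change their orbits.

\subsection{Fibres}
Let $\pr:J\to J_D$ be the orthogonal projection. It is $M_D$-equivariant and
$D^1$-invariant. Call $T\in J_D$ \emph{large} if its rank is at least two, and put
\[
\Omega_T=\Omega\cap\pr^{-1}(T),\qquad
\Omega'=\bigcup_{T\text{ large}}\Omega_T,\qquad
T_\lambda=\diag(1,-\lambda,0).
\]
Hermitian forms can be diagonalized, so every large $T$ is $M_D$-conjugate to one as
in the next lemma.

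\begin{lemma}\label{L:fibre}
For $T=\diag(1,-\mu,\gamma)$ with $\mu\neq0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Omega_T$ is not empty;
\item[(ii)] $\gamma=0$ and $\mu\in\lambda\,\n(D^\times)$;
\item[(iii)] $T\in M_D\cdot T_\lambda$.
\end{itemize}
When they hold, $D^1$ acts simply transitively on $\Omega_T$.
\end{lemma}

\begin{proof}
We must solve \eqref{E:rank1} with $\alpha=1$, $\beta=-\mu$ and $x,y,u\in D^\perp$. In
the second row of equations the left sides lie in $D^\perp$ and the right sides in $D$,
so both vanish. Hence $y=u=0$, and what remains is $\gamma=0$ and $\n(x)=-\mu$. This
gives (i)$\Leftrightarrow$(ii) and the last assertion. If $\mu=\lambda\n(d)$ and
$\gamma=0$, then $\diag(1,d,d^{-1})$ moves $T_\lambda$ to $T$, so (ii) implies (iii).
Finally $T_\lambda$ satisfies (ii), so (iii) implies (i) by equivariance.
\end{proof}

\section{Minimal representation}\label{S:min}

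In this section and the next, $F$ is real or $p$-adic and $\psi$ is a non-trivial
unitary character of $F$. Representations are smooth. Over $\R$ they are Fr\'echet of
moderate growth, submodules are closed, and maximal compact subgroups of $G_D$ and $D^1$
are taken inside a fixed one, $K$, of $G$.

\subsection{The model}
For $A\in J$ let $\psi_A(B)=\psi(\tr(A\circ B))$, a character of $N$. The minimal
representation $\Pi$ is the space of smooth vectors of an irreducible unitary
representation of $G$ on $L^2(\Omega)$. An element $B\in N$ multiplies $f(A)$ by
$\psi_A(B)$, and $M$ acts through its action on $\Omega$, twisted by a character. By
\cite{KS},
\[
C_c^\infty(\Omega)\subset\Pi\subset C^\infty(\Omega).
\]
Over $\R$ the first inclusion is continuous, by the closed graph theorem.

Given $\xi\in C_c^\infty(J_D)$, write $\xi(T)=\int_{N_D}\hat\xi(B)\psi_T(B)\,dB$ and put
\[
\xi*f=\int_{N_D}\hat\xi(B)\,(B\cdot f)\,dB
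\]
for $f$ in any representation of $G_D$. On $\Pi$ this operator is multiplication by
$\xi\circ\pr$. In the same way $\eta\in C_c^\infty(J)$ acts through $N$, and
$\eta*f=\eta f$ on $\Pi$.

\subsection{Degenerate principal series}\label{SS:dps}
Let $\nu$ be the similitude character of $M$. Let $I(s)$ and $I_D(s)$ be the spaces of
smooth functions on $G$ and $G_D$ which transform on the left under $P$ and $P_D$ by
$|\nu|^{(s+9)/2}$ and $|\nu|^{(s+5)/2}$ respectively. There is an embedding
$f\mapsto\Phi_f$ of $\Pi$ in $I(-5)$, see \cite{We}, \cite{HS}. Let $\Sigma$ be the
socle of $I_D(-1)$. The following is due to Weissman \cite{We} and Hanzer and Savin
\cite[\S 3]{HS} over $p$-adic fields, and to Sahi \cite{Sa93}, \cite{Sa95} over $\R$.

\begin{thm}\label{T:dps}
If $F$ is $p$-adic or $D$ is split, then $I_D(-1)$ has length two and $\Sigma$ is
irreducible. If $D$ is Hamilton's algebra, then $\Sigma$ has length two. In all cases
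the leading term of the standard intertwining operator identifies the co-socle of
$I_D(1)$ with $\Sigma$.
\end{thm}

These authors work with the simply connected cover of $G_D$, which has the same induced
spaces. Over a $p$-adic field their statement is the one above. Over $\R$ they find one
more constituent. For split $D$ the types are indexed by the dominant weights
$(a_1,a_2,a_3)$ of $\SO(6)$, and the constituents are given by $a_3=0$ (the socle),
$a_3>0$ and $a_3<0$. For Hamilton's algebra the socle consists of a spherical, a
holomorphic and an anti-holomorphic representation. In each case the scalar $-1\in M_D$
exchanges the last two, because it acts on $P_D\backslash G_D$ as a geodesic symmetry
and so sends each type to its dual.

\subsection{The Heisenberg parabolic}\label{SS:heis}
Suppose $D$ is split. Then $D^1\cong\SL_2$ is the subgroup attached to the highest root
of $G$, for a suitable ordering. Its coroot $a(t)$ is a fundamental coweight and defines
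a maximal parabolic subgroup whose Levi factor contains $G_D$. The unipotent radical $U$
is a Heisenberg group with center $Z=U\cap D^1$. We quote \cite[Theorem 6.1]{MS}, with
unnormalized coinvariants.

\begin{thm}\label{T:MS}
If $F$ is $p$-adic, there is an exact sequence
\[
0\to C_c^\infty(\omega)\to\Pi_Z\to\Pi_U\to0,
\]
where $\omega$ is the cone of highest weight vectors in a half-spin representation of
$G_D$. On $C_c^\infty(\omega)$ the group $G_D$ acts geometrically and
$(a(t)\varphi)(x)=|t|^6\varphi(tx)$. The module $\Pi_U$ is a direct sum of two pieces,
on which $a(t)$ acts by $|t|^4$ and $|t|^6$.
\end{thm}

\section{Local invariant forms}

\subsection{Uniqueness}
The heart of the paper is the following.

\begin{prop}\label{P:local}
Let $T\in J_D$ be large. The continuous linear forms $\ell$ on $\Pi$ with
\[
\ell(hn\cdot f)=\psi_T(n)\,\ell(f)\qquad(h\in D^1,\ n\in N_D)
\]
form a space of dimension at most one. This space is zero if $\Omega_T$ is empty.
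\end{prop}

\begin{proof}
Note that $\ell(\xi*f)=\xi(T)\ell(f)$. Choose $\xi$ supported on large elements with
$\xi(T)=1$. Choose $\eta\in C_c^\infty(J)$ with $\eta(0)=1$ and let
$\eta_t(A)=\eta(tA)$. Then $\eta_t*f=\int\hat\eta(B)\,(tB)\cdot f\,dB$ tends to $f$ as
$t\to0$, so
\[
\ell(f)=\lim_{t\to0}\ell\big((\xi\circ\pr)\,\eta_t\,f\big).
\]
As $\Omega\cup\{0\}$ is closed in $J$, the functions on the right have compact support
in the open set $\Omega'\subset\Omega$. Thus $\ell$ is determined by its restriction to
$C_c^\infty(\Omega')$.

Suppose $f\in C_c^\infty(\Omega')$ vanishes on $\Omega_T$. We claim that $f$ is a finite
sum $\sum(\xi_i\circ\pr)f_i$ with $\xi_i(T)=0$ and $f_i\in C_c^\infty(\Omega')$, so that
$\ell(f)=0$. If the support of $f$ misses $\Omega_T$, take one $\xi_1$ which equals $1$
on the image of the support and $0$ at $T$. This settles the $p$-adic case. Over $\R$, a
partition of unity leaves us with $f$ supported near a point of $\Omega_T$. By Lemma
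\ref{L:fibre}, $\pr$ maps $\Omega'$ equivariantly onto the single orbit
$M_D\cdot T_\lambda$, so it is a submersion onto that orbit. Let the $\xi_i$ restrict to
coordinates on the orbit centered at $T$. The $\xi_i\circ\pr$ are then part of a
coordinate system on $\Omega'$ and cut out $\Omega_T$, and the claim is Hadamard's lemma.

Hence $\ell$ is given by a $D^1$-invariant distribution on $\Omega_T$. If $\Omega_T$ is
not empty it is a copy of $D^1$, and the distribution is a multiple of Haar measure.
\end{proof}

\subsection{Restriction of sections}
Both $I(-5)$ and $I_D(-1)$ are defined by the character $|\nu|^2$. We therefore have a
$G_D$-equivariant map
\[
\rho:\Pi\to I_D(-1),\qquad\rho(f)=\Phi_f|_{G_D}.
\]
It is $D^1$-invariant because $\nu$ is trivial on $D^1$. It is non-zero because a
suitable $G$-translate of any $\Phi_f\neq0$ is non-zero at $1$.

\begin{lemma}\label{L:restrict}
The closure of $\rho(\Pi)$ is irreducible. In particular it lies in $\Sigma$.
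\end{lemma}

\begin{proof}
Let $\xi\neq0$ be supported on elements of rank three. By Lemma \ref{L:fibre} it kills
$\Pi$. It does not kill $I_D(-1)$, where the sections supported in the open cell form a
copy of $C_c^\infty(N_D)$. So the closure of $\rho(\Pi)$ is a proper submodule, which
suffices when $I_D(-1)$ has length two.

In the remaining case $D^1$ is compact, so $\rho(\Pi)=\rho(\Pi^{D^1})$. The complement
of $\Omega'$ in $\Omega$ has measure zero. By Lemma \ref{L:fibre}, $L^2(\Omega)^{D^1}$
is thus the $L^2$-space of one $M_D$-orbit of characters of $N_D$. By Mackey theory it
is irreducible under $P_D$, hence under $G_D$. The $K$-finite vectors of $\Pi^{D^1}$
form a non-zero submodule of its irreducible Harish-Chandra module, and their image is
dense in $\rho(\Pi)$.
\end{proof}

\subsection{A split $p$-adic place}
The next lemma will be used at one place only.

\begin{lemma}\label{L:aux}
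Let $F$ be $p$-adic and $D$ split.
\begin{itemize}
\item[(i)] The image of $C_c^\infty(\Omega')$ generates the $G_D$-module of coinvariants
$\Pi_{D^1}$.
\item[(ii)] There is an element $z$ of the Bernstein center of $D^1$ which acts by $1$
on the trivial representation and such that $z\Pi$ maps to zero in $\Pi_U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The torus $a(F^\times)$ has no coinvariants in $\Pi_U$. By Theorem \ref{T:MS},
$\Pi_{D^1}$ is therefore a quotient of its coinvariants in $C_c^\infty(\omega)$. The
integral $\int|t|^6\varphi(tx)\,d^\times t$ identifies these with the smooth functions
on $\omega$ that are homogeneous of degree $-6$. For the cover $\Spin_{12}$, the
functions of degree $-(s+5)$ form $I_D(s)$, up to an automorphism of the group. Here
$s=1$, so by Subsection \ref{SS:dps} we have a non-split extension of two irreducible
modules. Hence $\Pi_{D^1}$ has a unique maximal submodule, which by Lemma
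\ref{L:restrict} is the kernel of $\rho$.

It remains to see that $\rho$ does not vanish on $C_c^\infty(\Omega')$. Let
$w\in\PGSp_6$ be the Weyl element which normalizes $M$ and takes $P$ to its opposite.
The form $f\mapsto\Phi_f(w)=\rho(f)(w)$ transforms under $M$ by a character. If it
vanished on $C_c^\infty(\Omega')$, it would vanish on the span of the $M$-translates,
which is $C_c^\infty(\Omega)$. This space is $N$-stable. So for $f$ in it, $\Phi_f$ would
vanish on the dense cell $PwN$, contrary to the injectivity of $f\mapsto\Phi_f$.

(ii) By Frobenius reciprocity, $\Pi\to\Pi_U$ factors through a $D^1$-map from $\Pi$ to a
direct sum of principal series with normalized parameters $|t|^3$ and $|t|^5$. The
trivial representation has parameter $|t|^{\pm1}$. These are three distinct points of
the Bernstein variety, and we take $z$ with the values $0$, $0$, $1$ there.
\end{proof}

\section{Global invariant forms}

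From now on $F$ is a totally real number field, $\psi$ is a non-trivial character of
$\A/F$, and $\Pi=\otimes_v\Pi_v$, completed at the real places. Continuity refers to the
archimedean factor. Fix a finite place $v_0$ at which $D$ splits.

Let $L$ be a continuous form on $\Pi$ invariant under $D^1(\A)\times G_D(F)$. Fourier
expansion on $[N_D]$ gives
\[
L(f)=\sum_{T\in J_D(F)}L_T(f),\qquad
L_T(f)=\int_{[N_D]}L(n\cdot f)\,\overline{\psi_T(n)}\,dn.
\]
In each variable $f_v$, the form $L_T$ has the equivariance of Proposition \ref{P:local}.

\begin{lemma}\label{L:support}
If $T$ is large and $L_T\neq0$, then $T\in M_D(F)\cdot T_\lambda$.
\end{lemma}

\begin{proof}
The coefficients along one $M_D(F)$-orbit are translates of each other, so we may take
$T=\diag(1,-\mu,\gamma)$ with $\mu\ne0$. By Proposition \ref{P:local}, $\Omega_T$ has a
point over every $F_v$. By Lemma \ref{L:fibre}, $\gamma=0$ and $\mu/\lambda$ is a norm
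from every $D_v$. By Hasse-Minkowski it is a norm from $D$, and we apply Lemma
\ref{L:fibre} over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Pure tensors span a dense subspace of $\Pi$. So Proposition \ref{P:local} confines
$L_{T_\lambda}$ to a space of dimension at most one, independent of $L$. It is enough to
show that $L_{T_\lambda}=0$ implies $L=0$.

If $L_{T_\lambda}=0$, then $L_T=0$ for all large $T$ by Lemma \ref{L:support}. Put
\[
\Pi'=C_c^\infty(\Omega'_{v_0})\otimes\bigotimes_{v\neq v_0}\Pi_v.
\]
Every $f\in\Pi'$ satisfies $f=\xi*f$ for some $\xi\in C_c^\infty(J_D(F_{v_0}))$
supported on large elements. Hence $L(f)=\sum_T\xi(T)L_T(f)=0$.

The space $\Pi'$ is stable under $P_D(F_{v_0})$ and under $G_D(\A^{v_0})$, where
$\A^{v_0}$ denotes the ad\`eles away from $v_0$. Thus $L(g\cdot f)=0$ for $f\in\Pi'$ and
\[
g\in G_D(F)\cdot G_D(\A^{v_0})\cdot P_D(F_{v_0}).
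\]
This set is dense in $G_D(\A)$, because $\bar N_D(F)P_D(F_{v_0})$ is dense in
$G_D(F_{v_0})$, with $\bar N_D$ the radical opposite to $N_D$. So $L$ vanishes on all
$G_D(F_{v_0})$-translates of $\Pi'$. Being $D^1(F_{v_0})$-invariant, it is zero by Lemma
\ref{L:aux}(i).
\end{proof}

\section{The regularized theta integral}

\subsection{Definition}\label{SS:theta}
The representation $\Pi$ is automorphic \cite[Theorem 6.4]{HS}: there is a continuous
embedding $\theta$ of $\Pi$ in the functions of uniform moderate growth on $[G]$. Let
$\theta_A(f)$ be the $\psi_A$-coefficient of $\theta(f)$ along $N$, evaluated at $1$.
The model at $v_0$ shows that $\theta_A=0$ unless $A\in\Omega(F)\cup\{0\}$. We have
$\theta_A\neq0$ for all $A\in\Omega(F)$. Indeed, these $A$ form one $M(F)$-orbit, so
otherwise every $\theta(f)$ would be invariant under $N(\A)$ and its rational
conjugates, and $N(F_{v_0})$ would act trivially on $\Pi$.

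Take $z$ as in Lemma \ref{L:aux}(ii) at $v_0$, with $U$ defined over $F$ if $D$ is
split. It commutes with $D^1(\A)\times G_D(\A)$. On any given vector it acts as
convolution with a compactly supported function on $D^1(F_{v_0})$ of integral $1$. Set
\[
\Theta(f)(g)=\int_{[D^1]}\theta(zf)(hg)\,dh,\qquad g\in G_D(\A),
\]
and let $\Theta_\OO(1)$ be the space of all $\Theta(f)$ with $f$ $K$-finite at the real
places. If $D$ is a division algebra, then $[D^1]$ is compact and $z$ can be omitted.

\subsection{Convergence and non-vanishing}

\begin{prop}\label{P:theta}
The function $\theta(zf)(hg)$ has moderate growth in $g$, uniformly in $h\in D^1(\A)$.
The form $L(f)=\Theta(f)(1)$ is continuous and invariant under $D^1(\A)\times G_D(F)$,
and $L_{T_\lambda}\neq0$.
\end{prop}

\begin{proof}
Growth and continuity are clear if $[D^1]$ is compact. If $D$ is split, $[D^1]$ is
covered by the elements $a(t)c$ with $t\geq1$ real and $c$ in a compact set. By the
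choice of $z$, the constant term of $\theta(zf)$ along $U$ vanishes on
$D^1(\A)G_D(\A)$. Now $a(t)$ lies in a Siegel set of $G$, and the simple root defining
$U$ takes the value $t$ on it. A function of uniform moderate growth differs from its
constant term by a function decreasing rapidly in that root \cite[Lemma I.2.10]{MW}. In
particular, on vectors of a fixed level, that lemma bounds
$\sup_{t\geq1}|\theta(zf)(a(t))|$ by a continuous seminorm of $f$. Apply this to
$cg\cdot f$ with $g$ in a Siegel set of $G_D$. These vectors have a common level and
their seminorms grow moderately in $g$. This gives growth and continuity. Invariance is
then clear.

Fix $A\in\Omega_{T_\lambda}(F)$ and $f_0$ with $\theta_A(f_0)=1$. Let $f=\eta*f_0$,
where $\eta\in C_c^\infty(J(\A))$ is non-negative and $\eta(A)=1$. Then
\[
\theta_A(h\cdot f)=\eta(h^{-1}A)\,\theta_A(h\cdot f_0),\qquad h\in D^1(\A).
\]
The map $h\mapsto h^{-1}A$ is a closed embedding of $D^1(\A)$ in $J(\A)$. So this
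function of $h$ has compact support, and its integral is non-zero once the support of
$\eta$ is small enough. Since $D^1(F)$ is simply transitive on $\Omega_{T_\lambda}(F)$,
unfolding gives
\begin{align*}
L_{T_\lambda}(f)&=\int_{[D^1]}\ \sum_{A'\in\Omega_{T_\lambda}(F)}\theta_{A'}(h\cdot zf)\,dh\\
&=\int_{D^1(\A)}\theta_A(h\cdot zf)\,dh=\int_{D^1(\A)}\theta_A(h\cdot f)\,dh\neq0.
\qedhere
\end{align*}
\end{proof}

\section{Siegel-Weil formula and consequences}

\subsection{The Siegel-Weil formula}\label{SS:sw}
For a standard section $\Phi$ of the global $I_D(s)$, let $E_D(s,\Phi)$ be the
Eisenstein series. By \cite[Theorem 6.4]{HS}, its pole at $s=1$ is at most simple and
the residue identifies the co-socle of $I_D(1)$ with $\mathcal E_D$. (This is proved for
the simply connected cover. The kernel of the map to the co-socle is stable under
$G_D(\A)$, so the same holds for $G_D$.) By Theorem \ref{T:dps} we obtain an isomorphism
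\[
j:\otimes_v\Sigma_v\longrightarrow\mathcal E_D.
\]
It extends continuously to smooth vectors by the Casselman-Wallach theorem. Moreover
$\mathcal E_D$ has length $2^m$, where $m$ is the number of real places at which $D$ is
ramified. By Lemma \ref{L:restrict}, the restriction map $\rho=\otimes_v\rho_v$ takes
values in $\otimes_v\Sigma_v$.

\begin{thm}\label{T:identity}
There is a constant $c\neq0$ such that $\Theta(f)=c\cdot j(\rho(f))$ for all $f\in\Pi$.
\end{thm}

\begin{proof}
The forms $f\mapsto\Theta(f)(1)$ and $f\mapsto j(\rho(f))(1)$ are non-zero, continuous
and invariant under $D^1(\A)\times G_D(F)$. They are proportional by Theorem
\ref{T:unique}. Now replace $f$ by $g\cdot f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sw}]
By Theorem \ref{T:identity} and Lemma \ref{L:restrict}, each $\Theta_\OO(1)$ is an
irreducible submodule of $\mathcal E_D$. These submodules are indexed by
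$\lambda\in F^\times/\n(D^\times)$, a group of order $2^m$ by Hasse-Minkowski. The
$T_\lambda$-coefficient is non-zero on the submodule indexed by $\lambda$, by
Proposition \ref{P:theta}. It is zero on all the others, by Lemmas \ref{L:support} and
\ref{L:fibre}. So their sum is direct. It has length $2^m$ and therefore equals
$\mathcal E_D$.
\end{proof}

\subsection{Weak lifting}\label{SS:lift}
Let $F=\Q$ and let $\pi$ be a cuspidal representation of $\PGSp_6(\A)$. For $f\in\Pi$
and $\phi\in\pi$ put
\[
\theta(f,\phi)(x)=\int_{[\PGSp_6]}\theta(f)(xg)\,\overline{\phi(g)}\,dg.
\]
This is a function of uniform moderate growth on $[\Aut(\OO)]$. We finish with the
see-saw argument of \cite{GS}, which rests on three known results.

\begin{itemize}
\item[(A)] \emph{Pollack's integral} \cite[first arXiv version, Theorem 9.4]{P}. There
is a quaternion algebra $D$ such that, for $S$ large and for $\phi$ and $\Phi$
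unramified outside $S$,
\begin{equation}\label{E:pollack}
\int_{[\PGSp_6]}\phi\cdot E_D(s,\Phi)
=\frac{Z_S(s,\phi,\Phi)\,L^S(\frac{s+1}{2},\pi,\Spin)}
{\zeta^S(s+1)\,\zeta^S(s+3)\,\zeta^S(s+5)}.
\end{equation}
The factor $Z_S$ is meromorphic, and for suitable data it does not vanish at $s=1$.

\item[(B)] \emph{Cuspidality} \cite[Theorem 3.1]{GJ}, \cite[Proposition 5.2]{GG}. The
constant terms of $\theta(f,\phi)$ along all proper parabolic subgroups vanish. This has
content only for split $\OO$. As \cite{GS} point out, the proof in \cite{GJ} does not
use the genericity assumed there.

\item[(C)] \emph{Matching of Hecke operators} \cite[Theorem 1.1]{SW}. If an irreducible
unramified representation $\pi'_v\otimes\pi_v$ of $G_2(F_v)\times\PGSp_6(F_v)$ is a
quotient of $\Pi_v$, then $\iota$ maps the Satake parameter of $\pi'_v$ to that of
$\pi_v$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}]
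Suppose $L^S(s,\pi,\Spin)$ has a pole at $s=1$. By (A), some $\phi\in\pi$ has a non-zero
integral against an element of $\mathcal E_D$. So does $\bar\phi$, since $\mathcal E_D$
is stable under complex conjugation. By Theorem \ref{T:sw} there are $\OO\supset D$ and
$f\in\Pi$ with
\[
0\neq\int_{[\PGSp_6]}\Theta(f)(g)\,\overline{\phi(g)}\,dg
=\int_{[D^1]}\theta(zf,\phi)(h)\,dh.
\]
The exchange of integrals is justified by Proposition \ref{P:theta} and the rapid decay
of $\phi$. Hence $\theta(zf,\phi)\neq0$. By (B) this function is cuspidal, so it decays
rapidly and is not orthogonal to some irreducible cuspidal representation $\pi'$ of
$\Aut(\OO)$. We obtain a non-zero invariant form on $\Pi\otimes\bar\pi'\otimes\bar\pi$.
Thus $\pi'_v\otimes\pi_v$ is a quotient of $\Pi_v$ at every finite place, and $\pi$ is a
weak lift of $\pi'$ by (C).
\vskip 5pt

Now let $\pi$ be tempered. Clearly (b) implies (a). If (a) holds then, as Chenevier
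noted \cite[\S 6.12]{C}, for large $S$ we have
\[
L^S(s,\pi,\Spin)=\zeta^S(s)\,L^S(s,\pi,\Std),
\]
where $\Std$ is the 7-dimensional representation. Every cuspidal representation of
$\Sp_6$ has a weak transfer to $\GL_7$ \cite{CFK}. Applying this to a constituent of the
restriction of $\pi$, and enlarging $S$, we get
$L^S(s,\pi,\Std)=\prod_iL^S(s,\tau_i)$ with $\tau_i$ cuspidal representations of general
linear groups. Their Satake eigenvalues have absolute value $1$, so the $\tau_i$ are
unitary. By \cite{JS}, no factor $L^S(s,\tau_i)$ vanishes at $s=1$. Thus
$L^S(s,\pi,\Spin)$ has a pole at $s=1$, and (b) follows from the first part.
\end{proof}

\end{document}
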